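\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newcommand{\pf}{\noindent{\it Proof:\ \ }}
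\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\title{Structure groups of fat bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the question of which compact Lie groups are structure groups of
fat principal bundles. We settle it for locally homogeneous bundles of
finite volume: the group is a torus, $\SU(2)$ or $\SO(3)$, and in the
non-abelian case the base is locally a quaternionic symmetric space.
Without the volume assumption every compact connected group occurs.
For arbitrary connections we find an obstruction involving the tangent
bundle of the base. It excludes all non-abelian groups of rank at least two
over every closed manifold whose rational Pontryagin classes vanish.
\end{abstract}

\tableofcontents

\section*{Introduction}

A connection on a principal bundle with compact structure group $G$ is
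called fat if every non-zero linear functional of its curvature is a
non-degenerate $2$-form on the horizontal spaces, see
Definition~\ref{fatDef}. The notion is due to Weinstein \cite{We}. It says
that, for the associated connection metrics, every plane spanned by a
horizontal and a vertical vector has positive curvature. Fat circle bundles
are the contact manifolds of Boothby and Wang \cite{BW}. Tori of any
dimension occur as structure groups over flat tori, and $\SU(2)$ and $\SO(3)$
occur over quaternionic K\"ahler manifolds. To our knowledge no other
connected group is known to occur over a closed manifold. Whether a
non-abelian group of higher rank can occur is a basic open problem of the
subject; see \cite{We,Z,FZ} for background.

B\'erard-Bergery \cite{BB} classified the fat fibrations between homogeneous
spaces of a compact Lie group, endowed with their canonical connections.
Weinstein showed that certain characteristic numbers of a fat bundle are
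non-zero, and Florit and Ziller \cite{FZ} computed these numbers. They depend
on the principal bundle and do not involve the tangent bundle of the base.
In dimension four, a fat $\SO(3)$-bundle is isomorphic to the bundle of
self-dual forms of a conformal structure, so that its Pontryagin number is
$2\chi+3\tau$ \cite{DR,FP}. Fat bundles whose holonomy group is smaller than
the structure group are studied in \cite{BSTW}.

The article is organized as follows. The first section contains Weinstein's
basic facts and a lemma on planes of symplectic forms. In the second section
we derive from this lemma a relation between the characteristic classes of
a fat bundle and those of its base. No symmetry is assumed there. The main
consequence is Theorem~\ref{pontThm}: over a closed manifold with vanishing
rational Pontryagin classes, a non-abelian structure group must be $\SU(2)$
or $\SO(3)$, and then the Euler characteristic of the base is non-zero
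unless the base has dimension $8$. This covers all bundles and all
connections over, for example, conformally flat and stably parallelizable
manifolds.

The third section treats homogeneous connections, for arbitrary Lie groups
of automorphisms. We first show that every compact connected group is the
structure group of a homogeneous fat bundle over a complete Riemannian
manifold (Proposition~\ref{allProp}). We then prove that, if the transitive
group is unimodular, the fibre of a fat bundle is a torus or a normal
homogeneous space of positive curvature (Theorem~\ref{homThm}). This leads to
the classification of all locally homogeneous fat principal bundles of finite
volume with non-abelian structure group (Theorem~\ref{classThm}). As in the
study of invariant contact and locally conformally K\"ahler structures on
reductive groups \cite{BW,ACHK}, the rank is controlled by comparing the
kernel of an exact invariant $2$-form with a centralizer.

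We do not solve the problem for arbitrary connections over arbitrary closed
manifolds. Our results show that a non-abelian example of higher rank cannot
be locally homogeneous and that its base must have a non-zero Pontryagin class.

\section{Fat connections}

Throughout, $G$ is a compact connected Lie group, and $\fg$ is identified with
$\fg^*$ by an invariant scalar product. The base $B$ is connected and of
positive dimension. Cohomology has real coefficients.

\subsection{Weinstein's invariants}

Let $P\to B$ be a principal $G$-bundle with connection form $\theta$ and
curvature $\Omega$. For $y\in\fg$ put $\Omega_y=\langle y,\Omega\rangle$.

\begin{Def}\label{fatDef}
An element $y\in\fg$ is called {\sf fat} if $\Omega_y$ is non-degenerate on
every horizontal space of $P$. The connection is {\sf fat} if every
$y\neq0$ is fat. If $H\subset G$ is a closed subgroup and every non-zero
$y\in\fh^\perp$ is fat, then $P/H\to B$ is called a {\sf fat bundle with
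fibre} $G/H$.
\end{Def}

\noindent
We always assume that $G/H$ has positive dimension and that $G$ acts on it
almost effectively. The set of fat elements is invariant under $\Ad_G$ and
under multiplication by non-zero scalars.

\begin{Prop}[\cite{We}]\label{WeinProp}
Let $y$ be fat, with stabilizer $G_y$, and let $\dim B=2r$.
\begin{enumerate}
\item[(i)] The form $d\langle y,\theta\rangle$ descends to a symplectic form
on $P/G_y$.
\item[(ii)] The form
\[ W_y(\theta)=\int_G(\Omega_{\Ad_gy})^r\,dg \]
descends to a volume form on $B$. It is the Chern--Weil form of the invariant
polynomial $X\mapsto\int_G\langle\Ad_gy,X\rangle^r\,dg$.
\end{enumerate}
\end{Prop}

\pf The horizontal and vertical spaces are orthogonal for
$d\langle y,\theta\rangle$. On the former this form equals $\Omega_y$, and on
the latter it is, up to sign, the pull-back of the symplectic form of the
orbit of $y$. This gives (i). In (ii) the integrand never vanishes and $G$ is
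connected. \qed

Let $T\subset G$ be a maximal torus and $\alpha$ a root. We denote by
$\fg_\alpha\subset\fg$ the real root plane and by $\lambda_\alpha\in H^2(P/T)$
the Euler class of $P\times_T\fg_\alpha$. Every non-zero element of
$\fg_\alpha$ is conjugate to a multiple of $\alpha$, viewed as an element of
$\fg$. Put $\delta(\alpha)=\frac12\dim G/G_\alpha$. Then $\delta(\alpha)\ge1$,
and $\delta(\alpha)\ge2$ if $\alpha$ belongs to a simple ideal of rank at
least two.

\begin{Cor}\label{rootCor}
If $B$ is closed of dimension $2r$ and $\alpha$ is fat, then
$\lambda_\alpha^{\,r+\delta(\alpha)}\neq0$.
\end{Cor}

\pf The class $\lambda_\alpha$ is a non-zero multiple of the pull-back of the
symplectic class of $P/G_\alpha$. The map $H^*(P/G_\alpha)\to H^*(P/T)$ is
injective by the Leray--Hirsch theorem. \qed

\subsection{Planes of symplectic forms}

The complex structure in the next lemma is familiar in dimension four from
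the theory of symplectic couples \cite{Ge}. We need to know how it behaves when
the plane of forms is twisted.

\begin{Lem}\label{planeLem}
Let $V$ be a real vector bundle and $\Pi$ an oriented Euclidean plane bundle
over a manifold $X$. Suppose that a bundle map $\Pi\to\wedge^2V^*$ sends
non-zero vectors to non-degenerate forms. Then $V_\bC=U\oplus\bar U$, where the
complex subbundle $U$ carries a non-degenerate skew form with values in a line
bundle $\Lambda$, and $c_1(\Lambda)=\pm e(\Pi)$. In particular the rank of $V$
is divisible by $4$.
\end{Lem}

\pf Let $\omega_1,\omega_2$ be the images of an oriented orthonormal basis of
a fibre of $\Pi$, and define $A$ by $\omega_2=\omega_1(A\cdot,\cdot)$. Then $A$
is self-adjoint for $\omega_1$ and has no real eigenvalue. Let $U$ be the sum
of its generalized eigenspaces for the eigenvalues in the lower half-plane.
Since $U$ and $\bar U$ are orthogonal for $\omega_1$, this form is
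non-degenerate on $U$. So is
$\omega_1+i\omega_2=\omega_1((1+iA)\cdot,\cdot)$, because $i$ is not an
eigenvalue of $A|_U$.

Rotating the basis through an angle $\varphi$ replaces $A$ by
\[ (\cos\varphi+A\sin\varphi)^{-1}(A\cos\varphi-\sin\varphi). \]
This M\"obius transformation preserves the lower half-plane, so $U$ does not
change. The form $\omega_1+i\omega_2$ is multiplied by $\exp(-i\varphi)$.
\qed

Let $4k$ be the rank of $V$ and $\lambda=c_1(\Lambda)$. Denote the Chern roots
of $U$ by $x_1,\dots,x_{2k}$, and let $\gamma_j\in H^{2j}(X)$ be the $j$-th
elementary symmetric function of the classes $x_i-\lambda/2$. From
$\bar U\cong U^*\cong U\otimes\Lambda^{-1}$ we get
$\ch(V_\bC)=(1+\exp(-\lambda))\,\ch(U)$, that is
\begin{equation}\label{chEqu}
\sum_{i=1}^{2k}\exp(x_i-\lambda/2)=\frac{\ch(V_\bC)}{2\cosh(\lambda/2)}.
\end{equation}
By Newton's formulas this expresses every $\gamma_j$ in terms of $\lambda$ and
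the Pontryagin classes of $V$. On the other hand, $U$ has rank $2k$ and is
isomorphic to $V$ as a real bundle. Hence
\begin{equation}\label{relEqu}
\gamma_{2k+2}=0,\qquad
e(V)=\pm c_{2k}(U)=\pm\sum_{j=0}^{2k}\gamma_j\,(\lambda/2)^{2k-j}.
\end{equation}

\section{Fat bundles and the Pontryagin classes of the base}

\subsection{The leading coefficients}

Define the secant numbers $E_0=1$, $E_1=1$, $E_2=5$, $E_3=61,\dots$ by
$\sech x=\sum(-1)^jE_jx^{2j}/(2j)!$. Put $a_j=E_j/j$ for $j\ge1$ and consider
the formal power series
\[ F(u)=\exp\Big(-\sum_{j\ge1}a_ju^j\Big). \]
Let $A_k$ be the coefficient of $u^{k+1}$ in $F^k$, and let $B_k$ be the
coefficient of $u^k$ in $F^k/(1+u)$.

\begin{Prop}\label{idealProp}
In the situation of Lemma~\ref{planeLem}, let $I\subset H^*(X)$ be the ideal
generated by the Pontryagin classes $p_i(V)$, $i\ge1$, and put
$u=-e(\Pi)^2/4$. Then
\[ A_ku^{k+1}\in I,\qquad e(V)\equiv\pm B_ku^k\pmod I. \]
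\end{Prop}

\pf Modulo $I$, the right-hand side of (\ref{chEqu}) is $2k\sech(\lambda/2)$.
So the odd power sums of the $x_i-\lambda/2$ vanish, and the power sum of
degree $2j$ is congruent to $2kE_ju^j$. Newton's formulas give
$\sum\gamma_j\equiv F(u)^k$. Now use (\ref{relEqu}) and $(\lambda/2)^2=-u$.
\qed

\begin{Lem}\label{coefLem}
We have $A_k\neq0$ for all $k\ge1$, and $B_k\neq0$ for all $k\ge1$ with
$k\neq2$.
\end{Lem}

\pf Directly, $A_1=-2$, $B_1=-2$ and $B_2=0$. For the other cases we use the
classical formula
\[ E_j=\int_0^\infty t^{2j}f(t)\,dt,\qquad f(t)=\sech(\pi t/2). \]
It shows that $(E_j)$ is log-convex, and hence so is $(a_j)$. As $a_1=1$, we get
\begin{equation}\label{convEqu}
a_ia_j\le a_{i+j-1}.
\end{equation}
Moreover $f''\le\frac{\pi^2}{4}f$. Integrating $t^{2j+2}f''$ by parts twice gives
\begin{equation}\label{ratioEqu}
a_{j+1}\ge c\,j(2j+1)\,a_j,\qquad c=8/\pi^2>0.81.
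\end{equation}

We claim the following. Let $d\ge3$ and $0<M\le d+1$, and let $b_j$ be real
numbers with $|b_j|\le Ma_j$. Then the coefficient of $u^d$ in
$\exp(-\sum b_ju^j)$ differs from $-b_d$ by less than $0.7\,Ma_d$.

Indeed, expand the exponential. The products of $m+1$ factors, where
$1\le m\le d-1$, are indexed by the $\binom{d-1}{m}$ compositions of $d$ into
$m+1$ parts. By (\ref{convEqu}) and (\ref{ratioEqu}) their total contribution
is at most
\[ \frac{M^{m+1}}{(m+1)!}\binom{d-1}{m}a_{d-m}\le Ma_d\,\tau_m,\qquad
\tau_m=\frac1{m!\,(m+1)!}\prod_{i=1}^m\frac{d+1}{c\,(2d-2i+1)}. \]
Each factor in the product decreases with $d$, so we may estimate $\tau_m$ at
$d=\max\{3,m+1\}$. This gives $\tau_1<0.494$, $\tau_2<0.136$ and
$\tau_3<0.016$. For $m\ge4$ we use $3\cdot5\cdots(2m+1)\ge2^mm!$ and
$(m+2)^m/m!\le\exp(m+2)$, and obtain
\[ \sum_{m\ge4}\tau_m\le\sum_{m\ge4}\frac{7.4\cdot1.68^m}{m!\,(m+1)!}<0.023. \]
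Thus $\sum\tau_m<0.7$, which proves the claim.

For $A_k$ with $k\ge2$, apply the claim with $d=k+1$, $M=k$ and $b_j=ka_j$.
Here $b_d=Ma_d$. For $B_k$ with $k\ge3$, apply it with $d=k$, $M=k+1$ and
$b_j=(kE_j-(-1)^j)/j$. Here $b_d\ge(k-\frac1{61})a_d>0.74\,Ma_d$. In both
cases the coefficient is negative. \qed

\subsection{The obstruction}

Let $G$ be non-abelian of rank at least two. Choose a root $\alpha$, let
$\fs\cong\su(2)$ be the subalgebra generated by $\fg_\alpha$, and choose a
non-zero $z\in\mathrm{Lie}\,T$ with $\alpha(z)=0$. Let $S$ be the closed
connected subgroup with Lie algebra $\mathrm{Lie}\,T+\fs$. It fixes $z$ and
preserves $\fs$. We put
\[ W=P\times_S(\fs\oplus\bR z),\qquad h=p_1(W)\in H^4(P/S). \]

\begin{Th}\label{idealThm}
Let $G$ be non-abelian of rank at least two, and let $P\to B$ be a principal
$G$-bundle with a fat connection over a closed manifold. Then $\dim B=4k$, and
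$h^k$ is a non-zero element of the ideal of $H^*(P/S)$ generated by the
Pontryagin classes of $B$.
\end{Th}

\pf Let $X\to P/S$ be the bundle of oriented $2$-planes in $W$. Denote by
$\Pi$ its tautological bundle and by $V$ the pull-back of $TB$. The curvature
defines a map $\Pi\to\wedge^2V^*$ as in Lemma~\ref{planeLem}. In particular
$\dim B=4k$. The pull-back of $h$ to $P/T$ is $\lambda_\alpha^2$, so
$h^k\neq0$ by Corollary~\ref{rootCor}.

Put $\lambda=e(\Pi)$ and $\lambda'=e(\Pi^\perp)$. Since $W$ has a nowhere
vanishing section, $\lambda\lambda'=0$. Also $\lambda^2+\lambda'^2=h$. Therefore
\begin{equation}\label{grassEqu}
\lambda^4=h\lambda^2,\qquad\lambda^{2k+2}=h^k\lambda^2.
\end{equation}
By Proposition~\ref{idealProp} and Lemma~\ref{coefLem}, the class
$h^k\lambda^2$ lies in the ideal generated by the Pontryagin classes of $B$.
The fibre of $X\to P/S$ is a complex quadric surface, on which $\lambda^2$ has
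integral $\pm2$. Integration along the fibres proves the assertion. \qed

\begin{Th}\label{pontThm}
Let $B$ be a closed manifold whose rational Pontryagin classes vanish.
\begin{enumerate}
\item[(i)] If a principal $G$-bundle over $B$ has a fat connection, then $G$ is
a torus, $\SU(2)$ or $\SO(3)$.
\item[(ii)] If $G$ is not a torus and $\dim B\neq8$, then $\chi(B)\neq0$.
\item[(iii)] If a fat bundle over $B$ has a fibre $G/H$ of non-zero Euler
characteristic, then this fibre is $S^2$ or $\bR P^2$.
\end{enumerate}
\end{Th}

\pf Part (i) follows from Theorem~\ref{idealThm}.

For (ii), apply Proposition~\ref{idealProp} to $X=P/T$ and
$\Pi=P\times_T\fg_\alpha$. We have $\dim B=4k$ with $k\neq2$. By
Lemma~\ref{coefLem}, the pull-back of $e(TB)$ is a non-zero multiple of
$\lambda_\alpha^{2k}$. This class is non-zero by Corollary~\ref{rootCor}.

In (iii) we may assume that $T\subset H$. Since the action on $G/H$ is almost
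effective, $\fg$ is semisimple and each of its simple ideals has a root
$\alpha$ with $\fg_\alpha\subset\fh^\perp$. Such a root is fat.
Proposition~\ref{idealProp} and Lemma~\ref{coefLem}, applied to
$P\times_T\fg_\alpha$, give $\lambda_\alpha^{2k+2}=0$. Hence
$\delta(\alpha)=1$ by Corollary~\ref{rootCor}. So all simple ideals of $\fg$
are isomorphic to $\su(2)$ and $\fh=\mathrm{Lie}\,T$. Then every element of
$\fg$ is conjugate to an element of $\fh^\perp$, and the connection itself is
fat. By (i) we have $\fg=\su(2)$, so the fibre is two-dimensional. \qed

\begin{Cor}
Over a closed parallelizable manifold, every fat principal bundle has abelian
structure group, except possibly for $\SU(2)$- and $\SO(3)$-bundles in
dimension $8$.
\end{Cor}

\noindent
{\bf Example:} The relation behind Theorem~\ref{idealThm} can be computed in
any given dimension. Let $\dim B=8$. For a fixed tangent vector $v\neq0$ the
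map $y\mapsto\Omega_y(v,\cdot)$ is injective, so $\dim G\le7$. Thus $\fs$ is an
ideal and $h$ comes from $H^4(B)$. Write $p_i=p_i(B)$, $q=p_1^2-2p_2$,
$w=\lambda^2/4$ and $\sigma_j=\frac12\sum_i(x_i-\lambda/2)^{2j}$. Then
(\ref{chEqu}) gives
\[ \sigma_1=\tfrac12p_1-2w,\quad
\sigma_2=\tfrac12q-3p_1w+10w^2,\quad
\sigma_3=-\tfrac{15}2qw+\tfrac{75}2p_1w^2-122w^3. \]
The equation $\gamma_6=0$ reads $\sigma_1^3-3\sigma_1\sigma_2+2\sigma_3=0$.
Using (\ref{grassEqu}) and integrating along the fibres, we find that every fat
principal bundle over a closed $8$-manifold with non-abelian group of higher
rank satisfies
\[ 4h^2-4hp_1+3p_1^2-8p_2=0,\qquad h^2\neq0. \]

\section{Homogeneous fat bundles}

\begin{Def}\label{homDef}
A connection on $P\to B$ is called {\sf homogeneous} under a connected Lie
group $L$ if $L$ acts on $P$ by automorphisms preserving the connection, and
the induced action on $B$ is transitive with compact isotropy group $K$.
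A connection over a complete Riemannian manifold $B$ is called {\sf locally
homogeneous} if its pull-back to the universal cover $\tilde B$ is homogeneous
under a group acting on $\tilde B$ by isometries.
\end{Def}

\subsection{Examples with structure group of higher rank}

\begin{Prop}\label{allProp}
Every compact connected Lie group is the structure group of a homogeneous fat
connection.
\end{Prop}

\pf Choose a Clifford module, that is a linear map $C:\fg\to M_d(\bR)$ with
$C(y)^2=-|y|^2$. Let $L=\mathrm{GL}^+_d(\bR)\ltimes M_d(\bR)$, with product
$(a,b)(a',b')=(aa',ab'+b)$. The matrix-valued forms $\xi=a^{-1}da$ and
$\eta=a^{-1}db$ are a left-invariant coframe, and $d\eta=-\xi\wedge\eta$.
Consider the connection on $L\times G\to L$ whose potential $\mathcal A$ is
given by $\langle y,\mathcal A\rangle=\tr(C(y)\eta)$. It is left-invariant, and
\[ \Omega_y=-\tr(C(y)\,\xi\wedge\eta)+\mbox{terms quadratic in $\eta$}. \]
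The subspace $\{\eta=0\}$ is isotropic. For $y\neq0$ the matrix $C(y)$ is
invertible, so this subspace is paired non-degenerately with $\{\xi=0\}$.
Hence $\Omega_y$ is non-degenerate. \qed

\noindent
The group $L$ in this proof is not unimodular. The next example has a simple
group of automorphisms, but its isotropy group is not compact.

\medskip\noindent
{\bf Example:} For $m\ge2$ let
$Q=\{(v,\phi)\in\bH^m\times(\bH^m)^*\mid\phi(v)=1\}$. The action
$(v,\phi)q=(vq,q^{-1}\phi)$ makes $Q$ a principal $\bH^*$-bundle with
connection $\theta=\phi(dv)$. The horizontal space is
$\ker\phi\oplus\mathrm{Ann}(v)$, and the curvature on it is $d\phi\wedge dv$.
The form $\mathrm{Re}(y\,d\phi\wedge dv)$ is non-degenerate for each non-zero
$y\in\bH$. Dividing by the subgroup generated by $2\in\bH^*$, we obtain a fat
$S^1\times\SU(2)$-bundle on which $\mathrm{SL}(m,\bH)$ acts transitively.

\subsection{Fat bundles of unimodular groups}

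In this subsection we prove the following theorem. The examples above show that
neither unimodularity nor the compactness of $K$ can be omitted.

\begin{Th}\label{homThm}
Let $P/H\to B=L/K$ be a fat bundle whose connection is homogeneous under a
unimodular group $L$. Then one of the following holds.
\begin{enumerate}
\item[(i)] The fibre is a torus.
\item[(ii)] The fibre admits a normal homogeneous metric of positive curvature,
the Lie algebra $\fl$ is reductive, and $\fk$ contains a Cartan subalgebra
of $\fl$.
\end{enumerate}
If $H$ is trivial, then $G$ is a torus, $\SU(2)$ or $\SO(3)$.
\end{Th}

\noindent
The fibres allowed in (ii) were classified by Berger and Wilking \cite{Be,Wi}.

\medskip
\pf Passing to a finite cover of $B$, we may assume that $K$ is connected. We
have $P=L\times_KG$ for a homomorphism $\rho:K\to G$, whose differential we also
denote by $\rho$. By Wang's theorem \cite{Wa}, invariant connections correspond
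to $K$-equivariant linear maps $\mu:\fl\to\fg$ extending $\rho$. The curvature
at the base point is
\begin{equation}\label{WangEqu}
\Omega(X,Y)=[\mu X,\mu Y]-\mu[X,Y].
\end{equation}

Let $G_0$ be the smallest closed connected subgroup whose Lie algebra contains
$\mu(\fl)$. The connection reduces to $G_0$. By fatness
$\fh^\perp\cap\fg_0^\perp=0$, so $G_0$ is transitive on $G/H$. Every linear form
on $\fg_0$ vanishing on $\fg_0\cap\fh$ extends to a linear form on $\fg$
vanishing on $\fh$. Hence the reduced bundle is again fat, and we may assume that
$G=G_0$. If $H$ is trivial, this does not change $G$.

If $G$ is abelian, we are in case (i). Assume that it is not. Then there is a
non-zero element
\[ y\in\fh^\perp\cap[\fg,\fg]. \]
Otherwise $\fg=\fh+\fz(\fg)$, and $\fh$ would contain the ideal $[\fg,\fg]$.

\begin{Lem}\label{transLem}
Let $\Omega^0$ be the curvature of any $L$-invariant connection $\theta^0$ on
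$P$. Then $\Omega^0_{\Ad_gy}$ is non-degenerate on $\fl/\fk$ for some $g\in G$.
\end{Lem}

\pf By the transgression formula, $W_y(\theta)-W_y(\theta^0)$ is the differential
of an invariant form of degree $\dim B-1$. Such a form is the contraction of an
invariant volume form with the invariant vector field defined by a $K$-fixed
element $Z\in\fl$. The divergence of this field is $\pm\tr\,\ad_Z=0$. Hence
$W_y(\theta^0)=W_y(\theta)$, which is non-zero by Proposition~\ref{WeinProp}.
\qed

We apply the lemma to the connections $\mu^0=\rho\circ\mathrm{pr}_\fk$, where
$\mathrm{pr}_\fk$ is the projection along a $K$-invariant complement $\fp$
of $\fk$.

\begin{Lem}\label{redLem}
The Lie algebra $\fl$ is reductive and its center is contained in $\fk$.
\end{Lem}

\pf Let $\fn$ be the nilradical of $\fl$. For $X\in\fk\cap\fn$ the operator
$\ad_X$ is both nilpotent and semisimple, so $X$ is central. By equivariance,
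$\rho(X)$ commutes with $\mu(\fl)$. Since $G=G_0$, it lies in $\fz(\fg)$.

Choose $\fp$ so that it contains a complement of $\fk\cap\fn$ in $\fn$. Then
$\mu^0(\fn)\subset\fz(\fg)$, and (\ref{WangEqu}) gives
$\Omega^0(\fn,\fl)\subset\fz(\fg)$. As $\Ad_gy\in[\fg,\fg]$, the ideal $\fn$ is in
the kernel of all the forms $\Omega^0_{\Ad_gy}$. Lemma~\ref{transLem} now shows
that $\fn\subset\fk$. Thus $\fn$ is central. The radical $\fr$ satisfies
$[\fl,\fr]\subset\fn$, so it is nilpotent and coincides with $\fn$. \qed

Let $\kappa$ be the sum of the Killing form of $[\fl,\fl]$ and a negative
definite form on the center. It is invariant, non-degenerate, and definite on
$\fk$. From now on $\fp$ is the $\kappa$-orthogonal complement of $\fk$. For
$x\in\fg$ define $x'\in\fk$ by
$\kappa(x',\cdot)|_\fk=\langle x,\rho(\cdot)\rangle$. Then
\begin{equation}\label{canEqu}
\Omega^0_x(X,Y)=-\kappa([x',X],Y),\qquad X,Y\in\fp.
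\end{equation}
So the kernel of $\Omega^0_x$ is the centralizer of $x'$ in $\fp$.

Let $\ft$ be the Lie algebra of a maximal torus of $K$. Every $x'$ is conjugate
under $K$ to an element of $\ft$. If $\ft$ centralized a non-zero element of
$\fp$, all the forms $\Omega^0_x$ would be degenerate, in contradiction with
Lemma~\ref{transLem}. Hence $\ft$ is its own centralizer, and it is a Cartan
subalgebra of $\fl$. It follows that
\[ \fp=\fp_1\oplus\dots\oplus\fp_r \]
is a sum of pairwise inequivalent two-dimensional irreducible $\ft$-modules.

We return to the given connection. If $x\in\fg$ commutes with $\rho(\ft)$, then
$\Omega_x$ is $\ft$-invariant, so the planes $\fp_i$ are mutually orthogonal for
$\Omega_x$. The restriction of $\Omega_x$ to $\fp_1$ lies in the line
$\wedge^2\fp_1^*$ and depends linearly on $x$. Therefore:
\begin{equation}\label{starEqu}
\begin{array}{c}
\mbox{every $2$-plane in the centralizer of $\rho(\ft)$ in $\fg$}\\
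\mbox{contains a non-zero element which is not fat.}
\end{array}
\end{equation}
The centralizer of $\rho(\ft)$ contains the Lie algebra of a maximal torus of
$G$, and every abelian subalgebra of $\fg$ is conjugate to a subalgebra of it.
By (\ref{starEqu}), $\fh^\perp$ contains no pair of linearly independent
commuting elements. This is the condition for the normal homogeneous metric of
$G/H$ to have positive curvature. For trivial $H$ it says that $G$ has rank one.
This completes the proof of Theorem~\ref{homThm}. \qed

\subsection{Classification in finite volume}

The quaternionic symmetric spaces of Wolf \cite{Wo} are the symmetric spaces
$L/K$, of compact or non-compact type, such that $\fl_\bC$ is simple and $\fk$
is the normalizer of the subalgebra $\fs\cong\su(2)$ of a long root. In
dimension four they are $S^4$, $\bC P^2$ and their duals. The projection
$\fk\to\fs$ defines a bundle with an invariant connection, which we call
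{\sf canonical}. For $\mathrm G_2/\SO(4)$ and its dual, the second ideal of
$\fk$, which belongs to a short root, defines a second canonical connection.

\begin{Th}\label{classThm}
Let $B$ be a complete Riemannian manifold of finite volume.
\begin{enumerate}
\item[(i)] The fibre of a fat bundle over $B$ with locally homogeneous
connection is a torus or admits a normal homogeneous metric of positive
curvature.
\item[(ii)] Let $G$ be non-abelian, and let a principal $G$-bundle over $B$ have
a locally homogeneous fat connection. Then $G$ is $\SU(2)$ or $\SO(3)$, the
universal cover $\tilde B$ is a quaternionic symmetric space, and the connection
lifts to one of its canonical connections.
\item[(iii)] Conversely, all canonical connections are fat, and each of them,
viewed as an $\SO(3)$-connection, descends to a closed quotient.
\end{enumerate}
\end{Th}

\pf Let $\tilde P\to\tilde B$ be the pulled-back bundle. Consider the group of
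all its automorphisms which preserve the connection and cover isometries. This is
a closed subgroup of the isometry group of the connection metric on $\tilde P$,
so it is a Lie group acting properly on $\tilde B$. It acts transitively on
$\tilde B$ and contains $\pi_1(B)$ as a lattice. Hence it is unimodular, and
Theorem~\ref{homThm} applies to its identity component $L$. This proves (i) and
the assertion about $G$ in (ii).

Now let $\fg=\su(2)$, and keep the notation of the previous proof. The weights of
$\ft$ on $\fg_\bC$ are $0$ and $\pm\beta$ for some $\beta$, and $\beta\neq0$ by
(\ref{starEqu}). Take a non-zero $x\in\fg$ orthogonal to $\rho(\ft)$. By
equivariance, $\Omega_x$ pairs a vector of weight $\nu$ only with vectors of
weight $\pm\beta-\nu$. If $\beta$ were a weight of $\fp_\bC$, it would be a root
of $\fl$. A vector of that weight would be paired only with the weights $0$ and
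$-2\beta$, neither of which occurs in $\fp_\bC$. This contradicts fatness.

Thus $\fp_\bC$ and $\fg_\bC$ have no weight in common. Therefore $\mu(\fp)=0$,
that is $\mu=\mu^0$. The curvature takes values in $\rho(\fk)$, so $\rho$ is
surjective. We obtain a decomposition into ideals $\fk=\fs\oplus\ker\rho$, where
$\fs\cong\su(2)$ is the subalgebra of the root $\beta$. The map $x\mapsto x'$ is
an isomorphism $\fg\to\fs$. By (\ref{canEqu}), the connection is fat if and only
if no root occurring in $\fp_\bC$ is orthogonal to $\beta$.

It follows that the roots of $\fk$ are $\pm\beta$ and all the roots of $\fl$
orthogonal to $\beta$. The root spaces of the latter commute with $\fs$. In
particular, all simple ideals of $\fl$ not containing $\fs$ lie in $\fk$ and act
trivially on $\tilde B$, as does the center. So we may assume that $\fl_\bC$ is
simple.

In the root systems $B_n$, $C_n$ and $F_4$, a short root is orthogonal to another
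short root such that their sum is a root. Hence $\beta$ is long, or it is a short
root of $\mathrm G_2$. In both cases the Cartan integer
$\langle\nu,\beta^\vee\rangle$ is odd for every root $\nu\neq\pm\beta$ which is not
orthogonal to $\beta$. Therefore $\fk$ is the fixed algebra of the involution
$\exp(\pi i\,\ad_{\beta^\vee})$. Since $K$ is compact, $L/K$ is an irreducible
Riemannian symmetric space, and the invariant metric is symmetric. For long
$\beta$ it is a quaternionic symmetric space with the connection defined by $\fs$.
For short $\beta$ it is $\mathrm G_2/\SO(4)$ or its dual with the second canonical
connection. This proves (ii).

For the canonical connections all Cartan integers
$\langle\nu,\beta^\vee\rangle$ of roots in $\fp_\bC$ are odd, so these connections
are fat by the criterion above. The identity component of the isometry group acts
on the corresponding $\SO(3)$-bundle. In the non-compact case it contains a
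torsion-free cocompact lattice by Borel's theorem \cite{Bo}. This proves (iii).
\qed

\noindent
{\bf Remark:} The examples of compact type in Theorem~\ref{classThm} are those of
B\'erard-Bergery \cite{BB}. The theorem says that non-compact and non-reductive
groups, together with all their invariant connections, add only the dual spaces.

\end{document}
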